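# A short proof of best-of-many-worlds MMS fairness for chores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Wu and Zhou proved that additive chores admit an ex-ante proportional lottery in which every allocation is MMS up to one chore and all but $\tilde O(n^{3/4})$ agents get their maximin share. We give a short, elementary proof that also improves the bound to $O(n^{2/3}\log n)$. A sorting argument replaces the Borsuk–Ulam theorem, and concavity of the geometric mean replaces Bansal's rounding theorem.

## 1. Introduction

There are $n$ agents and a set $M=\{1,\dots,m\}$ of chores. Agent $i$ has a nonnegative additive cost function $c_i$. An *allocation* is a partition $(A_1,\dots,A_n)$ of $M$. The *maximin share* (MMS) and the *proportional share* of agent $i$ are

$$\mu_i=\min_{(P_1,\dots,P_n)}\max_v c_i(P_v),\qquad \pi_i=\frac{c_i(M)}n\le\mu_i ,$$

where the minimum is over partitions of $M$. An allocation is *MMS1* if each agent $i$ can bring her cost down to at most $\mu_i$ by removing at most one chore. A lottery over allocations is *ex-ante proportional* if $\mathbb E\,c_i(A_i)\le\pi_i$ for all $i$.

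**Previous results.** An allocation with $c_i(A_i)\le\mu_i$ for all $i$ need not exist [2]. Barman, Rammohan and Sethia [4] showed that one exists after discarding at most $2m/11+n$ chores. Ma and Wu [12] reduced this to $n-3$ for $n\ge4$.

The best previous result is due to Lin, Wu and Zhou [11, Theorem 1.1]. They obtain an ex-ante proportional lottery over MMS1 allocations, in each of which only $O(n^{3/4}\log^{1/4}n)$ agents exceed their MMS. We know of no other proof of their theorem. For goods, results giving almost all agents their MMS are due to Ezra and Garbuz [6] and to Feige and Grinberg [7].

**What is new.** We give a simpler proof of the theorem of [11], with a better exponent.

> **Theorem 1.** There is an absolute constant $C$ such that every instance with $n\ge2$ agents has a finite ex-ante proportional lottery in which every allocation is MMS1 and has at most $Cn^{2/3}\log n$ agents with $c_i(A_i)>\mu_i$.

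In particular, every outcome becomes an MMS allocation after discarding $O(n^{2/3}\log n)$ chores. The proof uses only elementary convexity and the integrality of the bipartite matching polytope.

We keep the plan of [11]: prepare a lottery over fractional bundles for each agent, coordinate these lotteries while a few reserve agents absorb the remainder, and round. The three hard steps of that plan change as follows.

| Task | In [11] | Here |
|---|---|---|
| Spread bundles thinly | Halving guided by Borsuk–Ulam, applied to polynomial sign patterns on alternating paths and cycles | Split each bundle into odd and even items, and recombine the halves in sorted order (Lemma 5) |
| Remove the dependence on $m$ | A linear program, then cycle rounding, swaps and repacking | A similar program, then each bundle is rounded separately at vertices with at most two fractional coordinates (Lemma 4) |
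| Coordinate the agents | A stopped version of Bansal's rounding [3], with one equation per reserve agent | Four equations and a concave potential (Section 3) |

We do not address the other theorems of [11], and we do not claim the equal marginals that its lottery has on ordered instances.

**Credit.** Besides the plan, we take four ideas from [11]: repeated halving, the quadratic exchange argument on cost ranges whose cheapest chores are held fixed, restoring the costliest chores in proportion to slack, and the use of separation. We use none of its lemmas. Our coordination step is pipage rounding [1] with a concave potential, in the spirit of Harvey and Olver [10]; see also [9]. The smoothing in Section 4.3 is a sliding form of linear grouping [8].

## 2. Preliminaries

We identify sets and multisets of chores with their multiplicity vectors. We write $\mathbf 1$ for the all-ones vector and $\mathbf 1_I$ for the indicator of $I\subseteq M$. For $z\in\mathbb R^M$, put

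$$z(I)=\sum_{e\in I}z(e),\qquad z[t]=z(\{1,\dots,t\}),\qquad c_i(z)=\sum_e c_i(e)z(e).$$

The symbol $\log$ denotes the base-2 logarithm.

**One allocation suffices.** Call an allocation *admissible* if it is MMS1 and at most $Cn^{2/3}\log n$ agents exceed their MMS. We will prove that for every $w\in\mathbb R^n_{\ge0}$, some admissible allocation satisfies

$$\sum_i w_i\,c_i(A_i)\le\sum_i w_i\,\pi_i. \tag{1}$$

This implies Theorem 1. Otherwise the convex hull of the finitely many admissible cost vectors would miss the orthant $\{a:a\le\pi\}$. A strictly separating hyperplane would then give a $w\ge0$ for which (1) always fails. Fix $w$ from now on.

**Ordered costs.** We may assume that $m>n$ and

$$c_i(1)>c_i(2)>\dots>c_i(m)>0\qquad\text{for all } i.$$

To see this, first add zero-cost chores. Then sort each agent's costs in nonincreasing order [5], which preserves $\mu_i$ and $\pi_i$. Given an allocation of the sorted instance, for $t=m,\dots,1$ let the owner of $t$ take her cheapest remaining actual chore. Since $t$ chores remain, she pays at most her $t$-th largest cost. So admissibility and (1) carry over.

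Finally, the existence of an admissible allocation satisfying (1) is a closed condition on the costs, because there are finitely many allocations and each $\mu_i$ is continuous. We may therefore perturb the costs to make the inequalities strict.

Write $y\preceq z$ if $y[t]\le z[t]$ for all $t$. By summation by parts, $y\preceq z$ implies $c_i(y)\le c_i(z)$.

**Lemma 2 (slot rounding [13]).** *Let $u_1,\dots,u_s\ge0$ be vectors with sum $\mathbf 1$. There is a random partition $(U_1,\dots,U_s)$ of $M$ with $\mathbb E\,U_j=u_j$ such that, in every outcome, $U_j[t]\le\lceil u_j[t]\rceil$ for all $j,t$.*

*Proof.* Pour each $u_j$, in chore order, into its own sequence of slots of capacity one. This gives a fractional matching between chores and slots that covers every chore. By integrality of the bipartite matching polytope, it is the mean of a random matching covering every chore. Let $U_j$ consist of the chores matched to the slots of $u_j$. Chores $1,\dots,t$ meet only the first $\lceil u_j[t]\rceil$ of these slots. ∎

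Two consequences hold in every outcome.

* **(R1)** Removing the first chore of $U_j$, if any, leaves a set $\preceq u_j$.
* **(R2)** If $u_j\preceq X$ for a multiset $X$, then $U_j\preceq X$.

By (R1), rounding $n$ copies of $\mathbf 1/n$ gives an ex-ante proportional lottery over MMS1 allocations. With $C$ large, this settles any bounded range of $n$. From now on $n$ exceeds a sufficiently large absolute constant.

## 3. From one agent to all agents

Choose a power of two $q=2^\ell$ with $n^{2/3}\le q<2n^{2/3}$, and set

$$K=(\ell+2)q,\qquad H=\{1,\dots,K\},\qquad \gamma=\frac{5\log n}{q}.$$

Consider an agent with cost function $c$ and maximin share $\mu$. Call a vector $x\ge0$ *safe* for her if $x(H)\le1$ and its restriction to $M\setminus H$ is $\preceq X$ for some multiset $X$ with $c(X)\le\mu$. We prove the following in Section 4.

**Proposition 3.** *Each agent has a random vector $x\ge0$ with finitely many values, called her options, such that:*

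* **(a)** *$\mathbb E\,x=\mathbf 1/n$, and every option costs at most $\mu$;*
* **(b)** *every option is constant on $H$, and its entries outside $H$ are at most $\gamma$;*
* **(c)** *$M\setminus H$ splits into at most $n^4$ intervals, on each of which every option is constant;*
* **(d)** *$x$ is unsafe with probability at most $4K/n$.*

**Proof of Theorem 1.** Put

$$k=\big\lceil 10n\sqrt{\gamma\ln n}\,\big\rceil=O(n^{2/3}\log n),\qquad \delta=\frac{k}{2n},\qquad \lambda=\frac\delta\gamma .$$

Then $\lambda\delta\ge25\ln n$. Let $R$ be any set of $k$ *reserve* agents, and call the others *ordinary*. The common refinement of the agents' partitions in (c) has at most $n^5$ intervals. Let $T$ contain one chore from each.

A *profile* $p$ gives each ordinary agent $i$ a probability distribution $p_i$ on her options. Write $x_i$ for its mean and $r=\mathbf 1-\sum_{i\notin R}x_i$ for the remainder. The profile $p^0$ given by Proposition 3 has $r=(k/n)\mathbf 1$. It therefore satisfies

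$$\sum_{i\notin R}w_ic_i(x_i)=\sum_{i\notin R}w_i\pi_i,\qquad
\sum_{j\in R}\frac{c_j(r)}{\pi_j}=k^2,\qquad
r(1)=\frac kn,\qquad
\sum_{i\notin R}p_i(\text{unsafe})\le4K. \tag{2}$$

The four left-hand sides are affine functions of $p$.

*Step 1: almost every ordinary agent chooses a single option.* Define

$$\Phi(p)=\sum_{e\in T}\ \prod_{i\notin R}\big(1+\lambda x_i(e)\big)^{1/5}.$$

Among the profiles satisfying (2) and $\Phi(p)\le\Phi(p^0)$, choose one with the fewest positive probabilities. We claim that at most four agents use more than one option.

Otherwise take five such agents, and for each take two options of positive probability. Shifting probability within these pairs gives a five-dimensional space of directions. Some nonzero direction in it preserves the four left-hand sides of (2).

Consider the maximal line segment of profiles through $p$ in this direction. On it, each summand of $\Phi$ is a positive constant times the geometric mean of five positive affine functions. So $\Phi$ is concave on the segment, and is at most $\Phi(p)$ at one of its ends. That end has fewer positive probabilities, a contradiction.

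*Step 2: no chore is overallocated.* We have $\Phi(p^0)\le n^5\exp\big(\lambda(1-2\delta)/5\big)$. For $e\in T$, property (b) gives $\lambda x_i(e)\le\delta$. Since $\ln(1+a)\ge a/(1+\delta)$ for $0\le a\le\delta$,

$$\frac{\lambda}{1+\delta}\sum_{i\notin R}x_i(e)\le5\ln\Phi(p)\le25\ln n+\lambda(1-2\delta)\le\lambda(1-\delta).$$

Thus $r\ge0$ on $T$, and hence on all of $M\setminus H$. On $H$ we have $r=k/n>0$, by (b) and (2).

*Step 3: the reserve absorbs the remainder.* For $j\in R$ let $s_j=\pi_j/c_j(r)$. By (2), $\sum_{j\in R}1/s_j=k^2$. Cauchy–Schwarz then gives $s:=\sum_{j\in R}s_j\ge1$. Give agent $j$ the vector $x_j=(s_j/s)\,r$, which costs her $\pi_j/s\le\pi_j$.

Together with (a) and (2), this yields nonnegative vectors $x_1,\dots,x_n$ with

$$\sum_i x_i=\mathbf 1,\qquad c_i(x_i)\le\mu_i\ \text{ for all } i,\qquad \sum_iw_ic_i(x_i)\le\sum_iw_i\pi_i. \tag{3}$$

*Step 4: rounding.* Call an agent *settled* if she is ordinary and uses a single option, which is safe. By Step 1 and (2), at most $k+4+4K$ agents are unsettled. Split each settled agent's vector into its restrictions to $H$ and to $M\setminus H$. Apply Lemma 2 to these pieces together with the vectors of the unsettled agents.

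An unsettled agent meets the MMS1 condition, by (R1) and (3). A settled agent receives a set of cost at most $\mu_i$, by (R2), plus at most one chore of $H$. So she also meets the MMS1 condition, and at most $K$ settled agents exceed their MMS.

Since $k+4+5K=O(n^{2/3}\log n)$, every outcome is admissible. Rounding preserves expected costs, so by (3) some outcome satisfies (1). ∎

## 4. Proof of Proposition 3

Fix an agent with cost function $c$ and maximin share $\mu$, and put $\kappa=c(K)$.

A *packing* is a finite list of vectors $X\ge0$, called *bundles*, with weights $\alpha_X>0$, such that

$$c(X)\le\mu\ \text{ for every } X,\qquad \sum_X\alpha_XX\le\mathbf 1 .$$

Its *weight* is $\sum_X\alpha_X$, and its *slack* is $\sum_X\alpha_X(\mu-c(X))$. Deleting bundles never increases the slack. An MMS partition with unit weights is a packing of weight $n$ and slack

$$S_0=n\mu-c(M)\ge0.$$

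We will make the bundles piecewise constant and thin, while losing weight at most $3K$ and adding slack at most $c(H)$. These two bounds will let us put back everything that was lost.

### 4.1 Few segments

This step only serves to remove the dependence on $m$. If $m\le3n^3$, the MMS partition itself will do, with singleton segments.

**Lemma 4.** *There is a partition of $M$ into at most $3n^3$ intervals, called segments, and a packing of weight at least $n-1$ and slack at most $S_0+c(1)$ with the following property. Every bundle is a multiset with multiplicities at most 2 and is constant on every segment.*

*Proof.* Divide $M$ into $n$ *bands* according to the value of $\lceil n\,c(e)/c(1)\rceil$. Each band is an interval whose costs differ by at most $c(1)/n$. Its *tail* consists of its last $n^2$ chores, or of the whole band if it is shorter. The rest is its *body*.

Let $P_1,\dots,P_n$ be an MMS partition. Let $Q_v$ be the polytope of all $z\in[0,1]^M$ that agree with $P_v$ on the tails, have the same sum as $P_v$ on each body, and have the same total cost as $P_v$. Choose $z_v\in Q_v$ with $\sum_vz_v=\mathbf 1$ so as to maximize

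$$\sum_{v=1}^n v\sum_e z_v(e)\,c(e)^2 .$$

*Structure of the maximizer.* There are no indices $u<v$ and chores $e_1<e_2<e_3$ in one body with $z_u(e_1),z_v(e_2),z_u(e_3)>0$. Suppose there were, and write $c(e_2)=\theta c(e_1)+(1-\theta)c(e_3)$ with $0<\theta<1$. Move $\varepsilon\theta$ of $e_1$ and $\varepsilon(1-\theta)$ of $e_3$ from $z_u$ to $z_v$, and move $\varepsilon$ of $e_2$ from $z_v$ to $z_u$. For small $\varepsilon>0$ all constraints still hold, and the objective increases by strict convexity of the square.

Within a body, let the *span* of $v$ be the smallest interval containing the support of $z_v$ there. Mark the ends of all nonempty spans, and mark all tail chores. By the previous paragraph, an unmarked chore belongs entirely to the smallest $v$ whose span contains it. Hence each $z_v$ is identically 0 or identically 1 on each maximal run of unmarked chores.

Take these runs and the individual marked chores as the segments. There are at most $n(n^2+2n)$ marked chores, so there are at most $3n^3$ segments.

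*Making the bundles integral.* Write each $z_v$ as a convex combination of vertices of $Q_v$, and use the positive coefficients as weights. This gives a packing of weight $n$ and slack $S_0$. The vertices used agree with $z_v$ wherever $z_v$ is 0 or 1, so they are constant on segments.

Suppose a vertex has $F>0$ fractional coordinates. A body containing one of them contains at least two, since its sum is an integer. So at most $F/2+1$ defining equations of $Q_v$ involve these coordinates. At a vertex these equations determine them, so $F\le F/2+1$. There are therefore exactly two fractional coordinates. They are marked, lie in one body, and sum to 1.

Set these two coordinates to zero and add one copy of a chore from the tail of the same band. Do this for each of the $n^2$ chores of that tail, dividing the vertex's weight equally among the results. The cost falls by an amount between 0 and $c(1)/n$, so the total slack grows by at most $c(1)$. Only marked coordinates change, and each chore is now used with total weight at most $1+n/n^2$. Multiplying all weights by $1-1/n$ gives the required packing. ∎

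### 4.2 Shuffling

Call a vector $X$ *$d$-periodic* if $X(e)=X(e+d)$ whenever $e$ and $e+d$ lie in the same segment. To measure how much the bundles of a packing crowd into an interval $I$, define

$$\Psi(I,\beta)=1+\frac1q\sum_X\alpha_X\Big((1+\beta)^{X(I)}-1\Big)\qquad(\beta\ge0).$$

**Lemma 5.** *A packing of weight at least $2q$, consisting of multisets that avoid $H$, can be transformed into another packing of such multisets so that:*

1. *the weight falls by between $q$ and $2q$, and the slack grows by at most $q\kappa$;*
2. *if all old bundles are $d$-periodic, then all new bundles are $2d$-periodic;*
3. *$\Psi_{\rm new}(I,2\beta)\le\Psi_{\rm old}(I,\beta)^2$ for every interval $I$ and every $\beta\ge0$.*

*Proof.* List the elements of a bundle $X$ in chore order, with multiplicity. Let $X^+$ contain those in odd positions and $X^-$ those in even positions. The imbalance $D(X)=c(X^+)-c(X^-)$ is an alternating sum of nonincreasing costs, so $0\le D(X)\le\kappa$.

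Sort the bundles by nonincreasing $D$. Cut the list into groups $G_1,\dots,G_g$ of weight exactly $q$, splitting weights where needed, and delete the leftover weight, which is less than $q$. The new packing consists of the bundles

$$X^-+Y^+\quad\text{with weight }\alpha_X\alpha_Y/q,\qquad X\in G_j,\ \ Y\in G_{j+1},\ \ 1\le j<g.$$

Each half of an old bundle $X$ is used with total weight at most $\alpha_X$. Also,

$$c(X^-+Y^+)=\frac{c(X)+c(Y)}2+\frac{D(Y)-D(X)}2, \tag{4}$$

which is at most $\mu$ by the sorting. So this is a packing.

(1) If we also included the pairs $X\in G_g$, $Y\in G_1$, the total weight and total weighted cost would equal those of the groups. These omitted pairs have total weight $q$, and by (4) each costs at most $\mu+\kappa$. Both claims follow.

(2) The values $X^\pm(e)$ are determined by $X(e)$ and the parity of $X[e-1]$. Neither changes when $e$ advances by $2d$ within a segment, since two full periods have an even sum.

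(3) Put

$$a_j=\frac1q\sum_{X\in G_j}\alpha_X\big((1+2\beta)^{X^-(I)}-1\big),$$

and define $b_j$ in the same way with $X^+$. These numbers are nonnegative. With $a=\sum_ja_j$ and $b=\sum_jb_j$,

$$\Psi_{\rm new}(I,2\beta)=1+\sum_{j<g}\big(a_j+b_{j+1}+a_jb_{j+1}\big)\le(1+a)(1+b)\le\Big(1+\frac{a+b}2\Big)^2 .$$

Let $h=X(I)$. Since $I$ is an interval, $X^-(I)$ and $X^+(I)$ equal $\lfloor h/2\rfloor$ and $\lceil h/2\rceil$ in some order. Moreover,

$$\frac{(1+2\beta)^{\lfloor h/2\rfloor}+(1+2\beta)^{\lceil h/2\rceil}}2=(1+2\beta)^{\lfloor h/2\rfloor}(1+\beta)^{h\bmod2}\le(1+\beta)^h .$$

Summing over the bundles gives $1+(a+b)/2\le\Psi_{\rm old}(I,\beta)$. ∎

### 4.3 Building the options

Take the packing of Lemma 4 and delete the bundles that meet $H$. They have total weight at most $K$. Then apply Lemma 5 exactly $\ell$ times, which is possible because $K=o(n)$. The bundles start out 1-periodic, so they end up $q$-periodic.

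**Deleting crowded bundles.** Consider the windows $I_e=\{e-q+1,\dots,e\}\cap M$ for $e\in M$. By periodicity, $X(I_e)=X(I_{e-1})$ unless $e$ is among the first $q$ chores of its segment. So $M$ splits into at most $3n^3q\le n^4$ intervals, called *cells*, on each of which $e\mapsto X(I_e)$ is constant for every bundle $X$.

Before the shuffles, every bundle had $X(I_e)\le2q$, and $\sum_X\alpha_XX(I_e)\le q$. For $0\le h\le2q$ we have

$$(1+1/q)^h-1\le\exp(h/q)-1\le4h/q.$$

So initially $\Psi(I_e,1/q)\le1+4/q$. After the $\ell=\log q$ shuffles, Lemma 5(3) gives

$$\Psi(I_e,1)\le(1+4/q)^q<55 .$$

For each $e$, the bundles with $X(I_e)>5\log n$ therefore have weight at most $54q/(n^5-1)$. Delete every bundle for which this happens at some $e$. Summing over the cells, we delete weight at most 1. The remaining weight $W$ satisfies

$$q\le n-W\le1+K+2\ell q+1\le3K. \tag{5}$$

**Smoothing.** Replace each bundle $X$ by the vector $y(e)=X(I_e)/q$, keeping its weight. This spreads each copy of a chore $f$ evenly over $f,\dots,f+q-1$, and loses whatever falls beyond $m$. Hence $y\preceq X$, and we still have a packing. Each $y$ vanishes on $H$, is constant on cells, and has entries at most $\gamma$.

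Put $c(f)=0$ for $f>m$. Smoothing lowers the cost of a copy of $f$ by at most $c(f)-c(f+q)$. Each chore is used with total weight at most 1, so the slack grows by at most $\sum_{f>K}\big(c(f)-c(f+q)\big)\le q\kappa$. The final slack $S$ therefore satisfies

$$S\le S_0+c(1)+(\ell+1)q\kappa\le S_0+c(H), \tag{6}$$

because $c(H)\ge c(1)+(K-1)\kappa$.

**Putting back what is missing outside $H$.** Add one more bundle, of weight $n-W$:

$$y_*=\frac{\mathbf 1_{M\setminus H}-\sum_y\alpha_y\,y}{n-W}\ \ge0 .$$

It vanishes on $H$ and is constant on the part of each cell outside $H$. By (5), its entries are at most $1/q\le\gamma$. It costs at most $\mu$, since (6) gives

$$(n-W)\,c(y_*)=c(M)-c(H)-(W\mu-S)\le(n-W)\mu .$$

The total weight is now $n$. Let $z$ be a random bundle, chosen with probability proportional to its weight. Then $\mathbb E\,z=\mathbf 1_{M\setminus H}/n$, and so $\mathbb E\,(\mu-c(z))=(S_0+c(H))/n$.

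**Putting back $H$.** Define

$$x=z+\frac{\mu-c(z)}{S_0+c(H)}\,\mathbf 1_H .$$

Then $x\ge0$ and $\mathbb E\,x=\mathbf 1/n$. Since $S_0\ge0$, we also have $c(x)\le\mu$, which proves (a). Properties (b) and (c) hold by construction.

Finally, $x$ is safe unless $z$ is the added bundle $y_*$ or $x(H)>1$. The first event has probability at most $3K/n$ by (5). The second has probability at most $\mathbb E\,x(H)=K/n$ by Markov's inequality. This proves (d), and completes the proofs of Proposition 3 and Theorem 1. ∎
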